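\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Signal-to-noise ratio of higher-order multipole waveforms from eccentric
binary black holes: bounds for every multipole and every eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how mass-ratio, eccentricity and orientation control the
signal-to-noise ratio (SNR) in higher-order waveform multipoles. Taking each
multipole at its leading post-Newtonian order, we treat all $\ell$, all
mass-ratios and all eccentricities $0\le e<1$. Our main tool is a positivity
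property of Keplerian multipole moments. In white noise, the relative SNR of
every higher-order $(\ell,\ell)$ and $(\ell,\ell-1)$ mode increases with
eccentricity at fixed mean frequency, but never exceeds that of a circular
binary moving at the periastron speed $v_p$. We maximize the SNR gain over all
five orientation angles in closed form, at leading order in $v_p$. For any
polynomially bounded noise curve we find the exact rate at which the SNR decays
with $\ell$. It lies between $1.21$ and $1.36$ times the periastron speed of the
lighter body. Finally, without any post-Newtonian approximation, we prove a
sharp bound, uniform in orientation, on the higher-mode SNR of any
non-precessing merger. It shows that higher-order modes cannot make a source
observable where its $\ell=|m|=2$ signal vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Binary black holes (BBHs) assembled in dense stellar environments can reach the
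band of LIGO and Virgo before their orbits have circularized. Their
gravitational waves (GWs) contain modes beyond $\ell=|m|=2$. Waveform models and
searches depend on knowing how much signal these modes carry, and for which
binaries.

Rebei \emph{et al.}~\cite{Rebei} examined this question with numerical
relativity (NR), using nine modes with $\ell\le4$, mass-ratios $q\le10$ and
eccentricities $e\le0.18$. They located the most favorable viewing angles by
sampling, and found SNR increases of 30\%--45\% of the optimal $\ell=|m|=2$
value. They associated these increases with regions where the $\ell=|m|=2$ SNR
vanishes, and concluded that higher-order modes matter more for eccentric than
for quasi-circular binaries. Later work found gains of 3.5\%--35\% for spinning
eccentric mergers~\cite{Joshi}, identified empirical relations among the
eccentric modulations of different modes~\cite{Islam}, and compared dominant-mode
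and $\ell\le8$ waveforms for 319 eccentric simulations~\cite{Gamboa}. Each of
these studies covers finitely many modes and binaries.

The closest analytical results concern circular orbits. Mills and
Fairhurst~\cite{Mills} factored the SNR of four subdominant modes into intrinsic
and angular parts, and noted that these modes vanish wherever the $(2,2)$ signal
does. Simone \emph{et al.}~\cite{Simone} found the range of speeds for which the
sum of all Newtonian multipoles converges. For noncircular orbits the Newtonian
multipoles serve as prefactors of effective-one-body
waveforms~\cite{Chiaramello,Nagar}, where they are evaluated one mode at a time.
We know of no earlier bounds on them that hold for all $\ell$ and $e$.

Our key results are as follows. Let $M$ be the total mass and $p$ the semilatus
rectum. In white noise, each $(\ell,\ell)$ or $(\ell,\ell-1)$ mode of an
eccentric binary is as loud, relative to the $(2,2)$ mode, as that of a circular
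binary with a speed $v_{\ell m}$ in the range
\begin{equation}
v_0\equiv\sqrt{M/p}\;<\;v_{\ell m}\;<\;v_p\equiv(1+e)\sqrt{M/p}\,.
\label{main}
\end{equation}
Eccentricity therefore strengthens all these modes at fixed mean frequency, and
weakens all of them relative to a circular orbit with the same maximum speed. We
also solve the orientation problem of Ref.~\cite{Rebei} globally at first order
in the velocity, and extend the convergence threshold of Ref.~\cite{Simone} to
all eccentricities. These results apply to the inspiral. A further result covers
the merger and ringdown as well. It turns the observation of Ref.~\cite{Mills}
into a sharp inequality for all modes of any non-precessing binary, and shows
that the gains of Ref.~\cite{Rebei} must occur away from the nulls of the
dominant mode.

Section~\ref{sec:wave} introduces the waveforms. In Section~\ref{sec:modes} we
establish the positivity property and Eq.~\eqref{main}. Section~\ref{sec:snr}
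treats the dependence of the SNR on orientation, and Section~\ref{sec:range} the
contribution of high multipoles to the detection range. We conclude in
Section~\ref{sec:end}.

\section{Waveforms}
\label{sec:wave}

We set $G=c=1$ and denote complex conjugation by a bar. In the conventions of
Ref.~\cite{Kidder}, the strain emitted in the direction $(\theta,\phi)$ is
\begin{equation}
h_+-ih_\times=\sum_{\ell\ge2}\sum_{|m|\le\ell}h_{\ell m}\Y_{\ell m}(\theta)\E^{im\phi},
\qquad \Y_{\ell m}=\sqrt{\tfrac{2\ell+1}{4\pi}}\,d^{\ell}_{m2}(\theta),
\end{equation}
where $d^\ell$ is the Wigner matrix. A non-precessing binary is symmetric under
reflection in its orbital plane, so that
\begin{equation}
h_{\ell,-m}=(-1)^\ell\,\bar h_{\ell m}.
\label{sym}
\end{equation}
Define $\Y^\pm_{\ell m}=[\Y_{\ell m}(\theta)\pm\Y_{\ell m}(\pi-\theta)]/2$. Since
$\Y_{\ell,-m}(\theta)=(-1)^\ell\Y_{\ell m}(\pi-\theta)$, the detector output is
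\begin{equation}
H=F_+h_++F_\times h_\times=\sum_{\ell,m}
\re\!\left[(F_+\Y^+_{\ell m}+iF_\times\Y^-_{\ell m})h_{\ell m}\E^{im\phi}\right],
\label{H}
\end{equation}
and the terms $\pm m$ are equal. The sky position and polarization angle enter
only through the antenna patterns $F_{+,\times}$. We write $H_{22}$ for the
$\ell=|m|=2$ part of $H$, and $H_\ell$ for the remaining terms of order $\ell$.

For a noise spectrum $S_n$ the SNR is given by
$\rho[H]^2=4\int_0^\infty|\tilde H|^2S_n^{-1}df$. For a complex mode we set
$\rho[h]^2=\rho[\re h]^2+\rho[\im h]^2$, which is unchanged by a constant phase.

\subsection{Leading-order multipoles}

Except in Theorem~\ref{th:orient}, we consider non-spinning bodies on a Kepler
orbit. The mass fractions are $X_1=q/(1+q)\ge1/2$ and $X_2=1-X_1$. The separation
$z=r\E^{i\Phi}$ points from the heavier to the lighter body, with periastron at
$\Phi=0$. We measure length in units of $p$ and time in units of $p/v_0$, and
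write
\begin{equation}
D=\frac{d}{dt},\quad \zeta=\E^{i\Phi},\quad w=1+e\cos\Phi,\quad
s=\sqrt{1-e^2},\quad \beta=\frac{e}{1+s},\quad \sigma=1+e.
\end{equation}
Then $r=1/w$ and $D=w^2\partial_\Phi$. In terms of the mean frequency $\omega$
and $x=(M\omega)^{2/3}$, we have $v_0=\sqrt x/s$.

Let $\mu_n=X_1^{n-1}+(-1)^nX_2^{n-1}$, and let $Y_{\ell m}$ be the scalar
spherical harmonic evaluated at $(\pi/2,0)$. In units of $X_1X_2M/R$, with $R$
the distance, the leading-order modes are~\cite{Kidder,DIN,Nagar}
\begin{align}
h_{\ell m}&=\frac{8\pi}{(2\ell+1)!!}\sqrt{\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)}}\,
\mu_\ell v_0^\ell\,Y_{\ell m}\,D^\ell(r^\ell\zeta^{-m}),
&&\ell+m\text{ even},\label{mass}\\
h_{\ell m}&=\frac{16\pi i}{(2\ell+1)!!}
\sqrt{\frac{(2\ell+1)(\ell+2)(\ell^2-m^2)}{(2\ell-1)(\ell+1)\ell(\ell-1)}}\,
\mu_{\ell+1}v_0^{\ell+1}\,Y_{\ell-1,m}\,D^\ell(r^{\ell-1}\zeta^{-m}),
&&\ell+m\text{ odd}.\label{curr}
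\end{align}
These are the mass and current multipoles, respectively. Memory is not included.

For these signals the SNR refers to one radial period. Let $\av F$ be the average
over $\Phi$, and define
\begin{equation}
[F]=\av{F/w^2},\qquad \|F\|^2=\big[\,|F|^2\,\big].
\end{equation}
Thus $2\pi[F]$ is the time integral over a period. In white noise, which is also
the case that motivates the angular optimization of Ref.~\cite{Rebei},
$\rho[F]\propto\|F\|$. We will use $\av{w^{-2}}=s^{-3}$. The Poisson kernel
$s/w=\sum_j(-\beta)^{|j|}\zeta^j$ also gives
\begin{equation}
\av{F/w}=F(-\beta)/s\qquad\text{for every polynomial }F(\zeta).
\label{poisson}
\end{equation}
In particular, $\hat r\equiv s^2/w$ satisfies $\av{\hat r}=\av{\hat r^2}=s$.

\section{Higher-order waveform multipoles}
\label{sec:modes}

Expanding the derivatives in Eqs.~\eqref{mass} and~\eqref{curr} produces many
terms of both signs. We first find variables in which all terms have the same
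sign. This controls the peak amplitude of each mode. We then use it to bound the
signal integrated over the orbit.

\subsection{Higher-order modes near periastron}

Let $\mathbf x=r\mathbf n$ be the separation vector and
$\mathbf l=d\mathbf n/d\Phi$. For a constant complex vector $\mathbf a$, define
\begin{equation}
V=\mathbf a\cdot\dot{\mathbf x},\qquad W=w\,\mathbf a\cdot\mathbf l,\qquad
P=-w(\mathbf a\cdot\mathbf n)^2,\qquad Q=-w^2(\mathbf a\cdot\mathbf n)^2.
\end{equation}
We assign weight 1 to $V,W$ and weight 2 to $P,Q$.

\begin{theorem}\label{th:pos}
For each $\ell\ge1$ there is a polynomial $\T_\ell$, homogeneous of weight $\ell$
and independent of $e$ and $\mathbf a$, such that
\begin{equation}
\frac{1}{\ell!}D^\ell(\mathbf a\cdot\mathbf x)^\ell=\T_\ell(V,W,P,Q).
\end{equation}
Its coefficients are non-negative and sum to $c_\ell=\ell^\ell/\ell!$. Moreover
$\T_\ell=V^\ell+(\ell-1)V^{\ell-2}P+\cdots$, where every omitted monomial is
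divisible by $PW$, $P^2$ or $PQ$.
\end{theorem}

\begin{proof}
Put $Z=\mathbf a\cdot\mathbf x$. By continuity we may assume $Z(t)\ne0$. For
small $y$, define $\tilde t$ by $\tilde t=t+yZ(\tilde t)$. Lagrange's inversion
formula reads $\tilde t=t+\sum_{\ell\ge1}y^\ell D^{\ell-1}Z^\ell/\ell!$.
Differentiating in $t$ gives
\begin{equation}
G\equiv\sum_{\ell\ge0}\frac{y^\ell}{\ell!}D^\ell Z^\ell=\frac1{1-y\tilde V},
\qquad \tilde V=\dot Z(\tilde t).
\end{equation}
Introduce
\begin{equation}
U=\frac{\mathbf a\cdot\mathbf n(\tilde t)}{\mathbf a\cdot\mathbf n(t)},\qquad
\tilde W=w(t)\,\mathbf a\cdot\mathbf l(\tilde t),\qquad
\Gamma=\frac{Z(t)}{Z(\tilde t)}\,G,
\end{equation}
and let a prime denote $d/dy$ at fixed $t$. From $\tilde t'=Z(\tilde t)G$ we get
\[
\Phi(\tilde t)'=w(t)\,\mathbf a\cdot\mathbf n(t)\,U^2\Gamma,\qquad
\Gamma'/\Gamma=y\tilde V'G.
\]
We also have $d\mathbf l/d\Phi=-\mathbf n$, and Newton's equation is
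$d\dot{\mathbf x}/d\Phi=-\mathbf n$. Therefore
\begin{equation}
U'=\tilde WU^2\Gamma,\qquad \tilde W'=QU^3\Gamma,\qquad \tilde V'=PU^3\Gamma,\qquad
\Gamma'=\frac{yPU^3\Gamma^2}{1-y\tilde V},
\label{ode}
\end{equation}
with $(U,\tilde W,\tilde V,\Gamma)=(1,W,V,1)$ at $y=0$.

Every right-hand side in Eq.~\eqref{ode} is a power series with non-negative
coefficients. By induction on the order in $y$, the Taylor coefficients of the
solution, and hence of $G$, are polynomials in $V,W,P,Q$ with non-negative
coefficients. Homogeneity follows by assigning weight $-1$ to $y$. A circular
orbit with $Z=-iz$ has $V=W=P=Q=1$ at $\Phi=0$, which gives the sum $c_\ell$.

If $P=0$, then $G=1/(1-yV)$. If $W=Q=0$, then $U=1$ and
$\tilde V=V+yP+O(P^2)$, so that $G=(1-yV)^{-1}+y^2P(1-yV)^{-2}+O(P^2)$. These two
cases give the last statement.
\end{proof}

The first few polynomials are $\T_1=V$, $\T_2=V^2+P$,
$\T_3=V^3+2VP+\frac32PW$ and
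$\T_4=V^4+3V^2P+3VPW+\frac76P^2+2PW^2+\frac12PQ$.

From now on $V,W,P,Q$ refer to the choice $\mathbf a\cdot\mathbf x=-iz$, for which
\begin{equation}
V=\zeta+e,\qquad W=w\zeta,\qquad P=w\zeta^2,\qquad Q=W^2.
\end{equation}
We set $T_\ell=D^\ell(-iz)^\ell/\ell!$, so that
$\bar h_{\ell\ell}\propto T_\ell$ and $\bar h_{\ell,\ell-1}\propto DT_{\ell-1}$.
Since $|V|^2=2w-s^2=w^2+e^2\sin^2\Phi$, we have
\begin{equation}
|W|=|P|=w\le|V|\le\sigma,\qquad |V|^2\le\sigma w.
\label{moduli}
\end{equation}

Call a function \emph{positive} if it is a polynomial in $e,\zeta,\bar\zeta$ with
non-negative coefficients. Sums, products, conjugates and $\Phi$-averages of
positive functions are positive. Theorem~\ref{th:pos} shows that $T_\ell$ is a
positive polynomial in $\zeta$, and that
\begin{equation}
T_\ell=A_\ell+w^2B_\ell,\qquad A_\ell=V^\ell+(\ell-1)V^{\ell-2}P,
\label{split}
\end{equation}
where $B_\ell$ is a positive polynomial in $\zeta$ divisible by $\zeta^3$. In
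particular, every $|T_\ell|$ peaks at periastron, with the value
$t_\ell=\T_\ell(\sigma,\sigma,\sigma,\sigma^2)$.

The other modes are bounded by the same polynomial. Take
$\mathbf a\cdot\mathbf x=y_1z+y_2\bar z$. The four arguments of $\T_n$ are then
majorized, coefficient by coefficient, by $|V|(y_1+y_2)$, $w(y_1+y_2)$,
$w(y_1+y_2)^2$ and $w^2(y_1+y_2)^2$. Comparing coefficients of $y_1^jy_2^{n-j}$
gives
\begin{equation}
\frac1{n!}\left|D^n(z^j\bar z^{\,n-j})\right|\le\T_n(|V|,w,w,w^2)\le t_n\le c_n\sigma^n.
\label{major}
\end{equation}
The function $D^n(z^j\bar z^{\,n-j})$ is a trigonometric polynomial in $\Phi$ of
degree at most $2n$.

\subsection{Higher-order modes throughout the orbit}

Let $\alpha_{\ell m}=\|h_{\ell m}\|/\|h_{22}\|$ be the relative SNR of a mode in
white noise. We consider $m=\ell\ge3$, for which we set $n=\ell-2$, and
$m=\ell-1\ge1$, for which we set $n=\ell-1$. A circular binary of speed $v$ has
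$\alpha_{\ell m}=C_{\ell m}\mu_{n+2}v^n$ with a constant $C_{\ell m}$. For an
eccentric binary we define $v_{\ell m}$ by the same relation. With
$N_\ell=\|T_\ell\|^2$ and $E_n=\|DT_n\|^2=\av{w^2|\partial_\Phi T_n|^2}$, this
means
\begin{equation}
\left(\frac{v_{\ell\ell}}{v_0}\right)^{2n}=\frac{N_\ell/c_\ell^2}{N_2/4},\qquad
\left(\frac{v_{\ell,\ell-1}}{v_0}\right)^{2n}=\frac{E_n/(nc_n)^2}{N_2/4}.
\label{veff}
\end{equation}

\begin{theorem}\label{th:speed}
For all these modes and all $0<e<1$:
\begin{enumerate}
\item[(a)] $v_0<v_{\ell m}<v_p$.
\item[(b)] At fixed $x$, $v_{\ell m}$ increases strictly with $e$. Hence so does
$\alpha_{\ell m}$, unless $q=1$ and $m$ is odd, in which case it vanishes.
Also, $\alpha_{\ell m}$ increases strictly with $q$.
\item[(c)] For $m=\ell$, the bounds $v_0\le v_{\ell\ell}\le v_p$ remain valid if
$v_{\ell\ell}$ is defined by the ratio of peak amplitudes, or by the ratio of
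radiated energies.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a formula for $N_\ell$.} The identities $|V|^2=2w-s^2$ and
$V^2\bar\zeta^2=s^2+2ew\bar\zeta$ give, for real $j,j'$,
\begin{equation}
\frac{(V^2+jP)(\bar V^2+j'\bar P)}{w^2}
=4+jj'+(j+j'-4)\hat r+\hat r^2+2e(j\zeta+j'\bar\zeta).
\label{prod}
\end{equation}
With $n=\ell-2$, it follows that
$|A_\ell|^2/w^2=|V|^{2n}\{(n-1+\hat r)^2+4(n+1)w\}$. In particular,
\begin{equation}
N_2=5-s,\qquad 1<\frac{N_2}4\le1+\frac{e^2}4,\qquad
\|A_3\|^2=s^3+8+16e^2\le9\sigma^2.
\label{N2}
\end{equation}
For $n\ge1$, Eq.~\eqref{split} gives $N_\ell=\Pi+\Sigma$, where
\begin{align}
\Pi&=\av{|V|^{2n}\{(n-1)^2+4(n+1)w\}}+2\av{\bar A_\ell B_\ell}+\av{|wB_\ell|^2},\\
\Sigma&=\av{|V|^{2n}(2n-2+\hat r)\hat r}.
\end{align}
The polynomial $\Pi(e)$ is positive. To treat $\Sigma$ we use the eccentric
anomaly $u$, for which $\hat r=1-e\cos u$, $\hat r\,d\Phi=s\,du$ and
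$|V|^2=s^2(1+e\cos u)/\hat r$. Then $\Sigma=s^{2n+1}\Upsilon$, with
\begin{equation}
\Upsilon=\int_0^{2\pi}\frac{du}{2\pi}\left\{(2n-2)\frac{(1+e\cos u)^n}{(1-e\cos u)^n}
+\frac{(1+e\cos u)^n}{(1-e\cos u)^{n-1}}\right\}.
\end{equation}
This is a power series in $e$ with non-negative coefficients, and
$\Upsilon(0)=2n-1$. Finally, $\hat r\le2$ and positivity give
\begin{equation}
\Sigma\le4n\av{|V|^{2n}}\le4n\av{|V|^{2n}w}\le\Pi.
\label{SP}
\end{equation}

\emph{Step 2: part (a) for $m=\ell$.} The difference $T_\ell-V^{\ell-3}A_3$ is a
combination of monomials that contain $P$, with non-negative coefficients summing
to $c_\ell-3$. By Eq.~\eqref{moduli}, each monomial has modulus at most
$w\sigma^n$. Since $\|w\|=1$, Eq.~\eqref{N2} yields
$\|T_\ell\|\le3\sigma^n+(c_\ell-3)\sigma^n=c_\ell\sigma^n$. Together with
$N_2>4$, this proves $v_{\ell\ell}<v_p$.

For the lower bound put $b=c_\ell-\ell$, so that $B_\ell-b\zeta^\ell$ is positive.
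Discarding positive terms, we find
\[
\av{|V|^{2n}w}\ge1+n(n+1)e^2,\quad
2\av{\bar A_\ell B_\ell}\ge b\{2\ell+n(n+1)e^2\},\quad
\av{|wB_\ell|^2}\ge b^2(1+e^2/2).
\]
Bernoulli's inequality gives $\Sigma\ge(2n-1)s^{2n+1}\ge2n-1-2n^2e^2$. Hence
\begin{equation}
N_\ell\ge c_\ell^2+e^2\left\{4n(n+1)^2-2n^2+n(n+1)b+\tfrac12b^2\right\}
>c_\ell^2\left(1+\frac{e^2}4\right).
\end{equation}
The last step compares powers of $b$ with those in $c_\ell^2/4=(n+2+b)^2/4$.
Equation~\eqref{N2} now gives $v_{\ell\ell}>v_0$.

\emph{Step 3: part (a) for $m=\ell-1$.} We claim that
\begin{equation}
|\partial_\Phi T_n|\le nc_n\,w\,\sigma^{n-2}\qquad(n\ge3).
\label{dT}
\end{equation}
Write each monomial in terms of $V,W,P$, and note that $|\partial_\Phi V|=1$,
$|\partial_\Phi W|=|V|$ and $|\partial_\Phi P|\le2|V|$. We apply
Eq.~\eqref{moduli} to each term of the product rule.
\begin{itemize}
\item If $V$ is differentiated, the other factors contain $P$ or $V^2$. The term
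is at most $w\sigma^{n-2}$.
\item If $W$ is differentiated, they contain $P$, and the same bound holds.
\item If $P$ is differentiated, their product is at most $|V|\sigma^{n-3}$. The
term is at most $2w\sigma^{n-2}$.
\end{itemize}
The weights add up to $n$, which proves Eq.~\eqref{dT}. For $n=1,2$ we have
$|\partial_\Phi T_1|=1$ and
\begin{equation}
T_2=e^2+\tfrac52e\zeta+2\zeta^2+\tfrac12e\zeta^3,\qquad
4w\le|\partial_\Phi T_2|=|4w-ie\sin\Phi|\le4\sigma.
\label{T2}
\end{equation}
Thus $E_n\le(nc_n)^2\sigma^{2n}$ for all $n\ge1$. Since
$\zeta\partial_\zeta T_n-nc_n\zeta^n$ is positive, we also have
$E_n\ge(nc_n)^2(1+e^2/2)$. Both bounds in (a) now follow from
Eqs.~\eqref{veff} and~\eqref{N2}.

\emph{Step 4: part (b).} Let $\partial=-s\,d/ds$, a positive multiple of $d/de$.
At fixed $x$ we have $v_0^{2n}\propto s^{-2n}$. Positivity and Eq.~\eqref{SP} give
\[
\partial\ln(s^{-2n}N_\ell)\ge\frac{2n\Pi-\Sigma}{\Pi+\Sigma}\ge\frac12,\qquad
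\partial\ln(s^{-2n}E_n)\ge2n.
\]
Both exceed $\partial\ln N_2=s/(5-s)\le1/4$. The dependence on $q$ is through
$\mu_{n+2}$, which is strictly increasing in $X_1\ge1/2$.

\emph{Step 5: part (c).} For $\ell\ge3$, every monomial in $V,W,P$ has at least
two factors, and all except $V^\ell$ contain $P$. Hence
$c_\ell\sigma^2\le t_\ell\le\sigma^\ell+(c_\ell-1)\sigma^{\ell-1}$. As
$t_2=\sigma^2+\sigma$ and $c_\ell\ge9/2$, we obtain
$1\le(t_\ell/c_\ell)/(t_2/2)\le\sigma^{\ell-2}$. This is the claim for peak
amplitudes.

The energy in the $(\ell,\ell)$ mode is proportional to $E_\ell$.
Equations~\eqref{dT} and~\eqref{T2} give
$E_\ell\le(\ell c_\ell/4)^2\sigma^{2\ell-4}E_2$. The same two facts about
monomials show that
$T_\ell-c_\ell e\zeta^{\ell-1}-c_\ell\zeta^\ell-\frac12(c_\ell-1)e\zeta^{\ell+1}$
is positive. Since $\ell-1\ge5\ell/8$ and $(c_\ell-1)/2\ge3c_\ell/8$, the function
$\zeta\partial_\zeta T_\ell-(\ell c_\ell/4)\zeta^{\ell-1}\partial_\zeta T_2$ is
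positive too. Therefore $E_\ell\ge(\ell c_\ell/4)^2E_2$.
\end{proof}

For example, Step 1 gives $N_3=s^3+\frac{77}4+\frac{161}8e^2$. At $e=0.18$ and
fixed $x$, this makes $\alpha_{33}$ only 3\% larger than its circular value. The
enhancement proposed in Ref.~\cite{Rebei} is thus present for every $\ell$, but
for the $(3,3)$ mode it is small in the inspiral at the eccentricities studied
there.

Part (a) cannot be extended to all $m$. The coefficient of $y_1^2y_2$ in $\T_3$
gives
\begin{equation}
D^3(z^2\bar z)=-i(6s^2V-5J),\qquad J\equiv w^2\zeta=-D^2z.
\label{m31}
\end{equation}
The squared norm of this function is $36s^3-60s^2+25(1+e^2/2)$. The equivalent
speed of the weak $(3,1)$ mode therefore tends to $\sqrt{30}\,v_0>v_p$ as $e\to1$.

\section{Signal-to-noise ratio calculations}
\label{sec:snr}

\subsection{A bound for every orientation}

We now allow any waveform that obeys Eq.~\eqref{sym}, including NR mergers with
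aligned spins, and any noise curve. Define
\begin{equation}
\epsilon_\ell^2=\frac{\sum'_m\rho[h_{\ell m}]^2}{2\rho[h_{22}]^2},\qquad
1-\kappa=\min_\chi\frac{2\rho[\re(\E^{i\chi}h_{22})]^2}{\rho[h_{22}]^2},
\end{equation}
where the prime omits $(2,\pm2)$. By orthonormality of the harmonics, the
orientation average of $\rho[H]^2$ is $1+\sum_\ell\epsilon_\ell^2$ times that of
$\rho[H_{22}]^2$. The parameter $\kappa$ vanishes if $h_{22}$ has frequencies of
only one sign in band. It equals 1 only if $\re h_{22}$ and $\im h_{22}$ are
linearly dependent in band, as for a head-on collision.

\begin{theorem}\label{th:orient}
If $\kappa<1$, then for every $(\theta,\phi)$, sky position and polarization
angle,
\begin{equation}
\rho[H_\ell]\le\frac{K_\ell\,\epsilon_\ell}{\sqrt{1-\kappa}}\,\rho[H_{22}],\qquad
K_2^2=14,\quad K_\ell^2=\tfrac25(2\ell+1)(\ell^2+\ell-4)\ \ (\ell\ge3).
\label{Kl}
\end{equation}
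No smaller constants are valid for all waveforms that obey Eq.~\eqref{sym}.
\end{theorem}

\begin{proof}
Let $I_{\ell m}=F_+^2(\Y^+_{\ell m})^2+F_\times^2(\Y^-_{\ell m})^2$.
Equation~\eqref{H} and the Cauchy--Schwarz inequality give
\[
\rho[H_\ell]^2\le2\epsilon_\ell^2\rho[h_{22}]^2\,{\textstyle\sum'_m}I_{\ell m},\qquad
\rho[H_{22}]^2\ge2(1-\kappa)\rho[h_{22}]^2I_{22}.
\]
It remains to show that $\sum'_mI_{\ell m}\le K_\ell^2I_{22}$. By the group
property of the Wigner matrices,
\[
\sum_m(\Y^\pm_{\ell m})^2=\frac{2\ell+1}{8\pi}\left\{1\pm d^\ell_{22}(\pi-2\theta)\right\}.
\]
Expanding the state $|\ell,2\rangle$ in eigenstates of the angular momentum $J_y$
gives $d^\ell_{22}(\psi)=\sum_jp_j\cos j\psi$. Here the $p_j$ are probabilities on
the integers, with $\sum_jj^2p_j=(\ell^2+\ell-4)/2$. Since
$1-\cos j\psi\le j^2(1-\cos\psi)$, we obtain
\begin{equation}
\sum_m(\Y^+_{\ell m})^2\le\frac{2\ell+1}{4\pi},\qquad
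\sum_m(\Y^-_{\ell m})^2\le\frac{2\ell+1}{8\pi}(\ell^2+\ell-4)\cos^2\theta.
\label{sums}
\end{equation}
Now $(\Y_{22}^+)^2\ge5/(64\pi)$ and $(\Y_{22}^-)^2=5\cos^2\theta/(16\pi)$. The two
ratios are therefore at most $\frac{16}5(2\ell+1)$ and
$\frac25(2\ell+1)(\ell^2+\ell-4)$. For $\ell\ge3$ the second is at least the
first. For $\ell=2$, removing $m=\pm2$ leaves 14 and 2. This proves
Eq.~\eqref{Kl}.

For sharpness, take $\phi=0$, a real function $k(t)$, and the constant phase of
$h_{22}$ that minimizes $\rho[H_{22}]$. For $\ell\ge3$, choose $F_+=0$ and
$h_{\ell m}=i\Y^-_{\ell m}(\theta)k(t)$. Every step is then an equality except the
second bound in Eq.~\eqref{sums}, whose two sides have ratio tending to 1 as
$\theta\to\pi/2$. For $\ell=2$, choose $F_\times=0$, $\theta=\pi/2$ and
$h_{2m}=\Y^+_{2m}k(t)$ for $|m|\le1$.
\end{proof}

For any finite set of modes the triangle inequality now gives
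\begin{equation}
\big|\rho[H]-\rho[H_{22}]\big|\le\frac{\sum_\ell K_\ell\epsilon_\ell}{\sqrt{1-\kappa}}\;\rho[H_{22}].
\end{equation}
The SNR increase thus tends to zero whenever the $\ell=|m|=2$ SNR does. This does
not exclude gains of 30\%--45\%, but it excludes them at the nulls of the dominant
mode.

For Keplerian multipoles we can make the bound explicit.

\begin{corollary}\label{cor}
Let $\xi=\frac12\exp(1)X_1v_p\le1$. For the modes \eqref{mass}--\eqref{curr} in
white noise, and for every $q$, $e$ and orientation,
\begin{equation}
\rho[H_\ell]\le5(\ell+1)\,\xi^{\ell-2}\rho[H_{22}]\qquad(\ell\ge3).
\label{explicit}
\end{equation}
\end{corollary}

\begin{proof}
By Eq.~\eqref{moduli}, $\T_\ell(|V|,w,w,w^2)\le(c_\ell+1)w\sigma^{\ell-2}$.
Bernstein's inequality states that $\max|\partial_\Phi F|\le d\max|F|$ for a
trigonometric polynomial of degree $d$. With Eq.~\eqref{major}, these give, for
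$\ell\ge2$,
\[
\|D^\ell(r^\ell\zeta^m)\|\le\tfrac32\ell^\ell\sigma^{\ell-2},\qquad
\|D^\ell(r^{\ell-1}\zeta^m)\|\le4(\ell-1)^\ell\sigma^{\ell-1}
\le4\exp(-1)\ell^\ell\sigma^{\ell-1},
\]
for even and odd $\ell+m$, respectively. We insert these in
Eqs.~\eqref{mass}--\eqref{curr}, together with
\[
\sum_mY_{\ell m}^2=\frac{2\ell+1}{4\pi},\quad \mu_n\le X_1^{n-2},\quad
(2\ell-1)!!\ge(2\ell)^\ell\exp(-\ell),\quad \|h_{22}\|^2\ge\frac{64\pi}5v_0^4.
\]
The mass and current parts of $\epsilon_\ell^2$ then obey
\begin{equation}
\epsilon^2_{\ell,\rm mass}\le\frac{135\exp(4)}{256}\frac{\xi^{2\ell-4}}{2\ell+1}
\le\frac{29\,\xi^{2\ell-4}}{2\ell+1},\qquad
\epsilon^2_{\ell,\rm curr}\le\frac{80}3\frac{\xi^{2\ell-2}}{2\ell+1}.
\label{eps}
\end{equation}

To find $\kappa$, note that $[T_n]=0$ because $T_n$ is a time derivative. By
Eq.~\eqref{split}, $T_jT_k-T_{j+k}+V^{j+k-2}P$ is $w^2$ times a polynomial in
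$\zeta$ with no constant term. Equation~\eqref{poisson} and $V(-\beta)=s\beta$
then give
\begin{equation}
[T_jT_k]=-s^{j+k-3}\beta^{j+k}.
\label{bilinear}
\end{equation}
The function $s\beta^4=s(1-s)^2/(1+s)^2$ peaks at $s=\sqrt5-2$, where it is below
$1/10$. Hence $\kappa=|[T_2^2]|/N_2=s\beta^4/(5-s)\le1/40$.
Theorem~\ref{th:orient} gives the result, since
$\frac25\cdot56\cdot\frac{40}{39}<25$.
\end{proof}

\subsection{Optimal orientation, mass-ratio and eccentricity}

We next maximize the gain $\G=\rho[H]/\rho[H_{22}]$ over all orientations with
$H_{22}\neq0$, keeping the interference between modes. Let
$\delta=\mu_3=(q-1)/(q+1)$. Reference~\cite{Rebei} omits the $m=0$ modes, so we
treat that case first.

\begin{theorem}\label{th:opt}
For the modes \eqref{mass}--\eqref{curr} in white noise, the following hold as
$v_p\to0$, uniformly in $q\ge1$ and $0<e<1$.
\begin{enumerate}
\item[(a)] With all $m\ne0$ modes, or with the nine modes of Ref.~\cite{Rebei},
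\begin{equation}
\sup\G=1+\delta\,v_0\,g(e)+O(v_p^2),\qquad
g(e)=\frac{\frac{15}4e-s^2\beta-\frac12s^2\beta^3(1-\beta^2)}{5-s+s\beta^4}.
\label{g}
\end{equation}
The coefficient of $\delta v_0$ in $\G$ approaches $g$ if and only if
$\theta\to\pi/2$, $\phi\to\pi/2$ and $F_+/(F_\times\cos\theta)\to0$. At fixed $x$
and for $q>1$, the term $\delta v_0g$ increases strictly with both $q$ and $e$.
\item[(b)] If the $m=0$ modes are included as well,
\begin{equation}
\sup\G=\left\{1+\frac{2e^2(1+3s)}{5+8s+5s^2-2s^3}\right\}^{1/2}+O(v_p).
\label{G0}
\end{equation}
The leading term is attained at $\theta=\pi/2$ and $\phi=0$ or $\pi$, with
$F_+\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the signal.} Equations~\eqref{mass}, \eqref{curr} and~\eqref{m31}
give
\begin{gather*}
\bar h_{22}=-4\sqrt{\tfrac\pi5}\,v_0^2T_2,\qquad
h_{20}=-\sqrt{\tfrac{32\pi}{15}}\,v_0^2(w-s^2),\qquad
\bar h_{21}=-\tfrac{8i}3\sqrt{\tfrac\pi5}\,\delta v_0^3J,\\
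\bar h_{33}=i\sqrt{\tfrac{8\pi}{21}}\,\delta v_0^3T_3,\qquad
\bar h_{31}=-\tfrac{i\sqrt{70\pi}}{105}\,\delta v_0^3(6s^2V-5J).
\end{gather*}
With $c=\cos\theta$ and $S=\sin\theta$, the harmonics are
\begin{gather*}
\Y_{22}=\sqrt{\tfrac5{64\pi}}(1+c)^2,\qquad \Y_{20}=\sqrt{\tfrac{15}{32\pi}}S^2,\qquad
\Y_{21}=\sqrt{\tfrac5{16\pi}}S(1+c),\\
\Y_{33}=-\sqrt{\tfrac{21}{10}}\,S\,\Y_{22},\qquad
\Y_{31}=\sqrt{\tfrac{35}{128\pi}}S(1+c)(3c-1).
\end{gather*}
Define
\[
F\E^{i\gamma}=\tfrac12(1+c^2)F_++icF_\times,\quad \vartheta=\phi-\frac\pi2,\quad
\chi=\gamma+2\vartheta,\quad \tau=\frac{1-c^2}{1+c^2}\in[0,1].
\]
These five modes contribute to Eq.~\eqref{H} as
\begin{align}
\frac{H}{2Fv_0^2}={}&\re(\E^{-i\chi}T_2)-\tau\cos\gamma\,(w-s^2)\nonumber\\
&+\delta v_0S\re\Big\{\tfrac12\E^{-i(\chi+\vartheta)}T_3
-\E^{-i(\chi-\vartheta)}\big(\tfrac14J+\tfrac12s^2V\big)
-\tau\cos\gamma\,\E^{-i\vartheta}\big(\tfrac32J-s^2V\big)\Big\}.
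\label{Hexp}
\end{align}
The first term is the $(2,2)$ mode and the second is the $(2,0)$ mode. By
Theorem~\ref{th:orient} and Eq.~\eqref{eps}, the SNR of the second line is
$O(v_p)\rho[H_{22}]$, and that of all remaining modes together is
$O(v_p^2)\rho[H_{22}]$. Both estimates are uniform in orientation, $q$ and $e$.

\emph{Step 2: the overlaps.} For $L$ a Laurent polynomial in $\zeta$ with real
coefficients,
\[
2[\re(\E^{-i\chi}T_2)\re(\E^{-i\chi'}L)]
=[T_2\bar L]\cos(\chi-\chi')+[T_2L]\cos(\chi+\chi').
\]
The required values are
\begin{equation}
\begin{array}{c|ccccc}
L&T_2&T_3&V&J&w-s^2\\\hline
{[T_2\bar L]}&\ 5-s\ &\ \frac{35}4e-s^2\beta\ &\beta&\ \frac52e\ &s\beta^2\\[2pt]
{[T_2L]}&-s\beta^4&-s^2\beta^5&\ -\beta^3\ &0&s\beta^2
\end{array}
\end{equation}
The first three entries of the lower row are Eq.~\eqref{bilinear}. The column for
$J$ is read off from Eq.~\eqref{T2}. The last column follows from
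Eq.~\eqref{poisson} and $[T_2]=0$. Likewise,
$T_2\bar V=(2w-s^2)V+w\zeta(1+e\zeta)$ gives $[T_2\bar V]=2\beta-\beta$. Finally,
Eq.~\eqref{prod} and $B_3=\frac32\zeta^3$ give
\[
[\bar T_2T_3]=\av{V(6-\hat r+\hat r^2+4e\zeta+2e\bar\zeta)}+\tfrac32\av{\bar T_2\zeta^3}
=8e-s^2\beta+\tfrac34e.
\]

\emph{Step 3: part (a).} Put $g_1=\frac{15}4e-s^2\beta$, $g_2=s^2\beta^3$ and
$\lambda=2\gamma+\vartheta-\pi$. Without the $(2,0)$ term, Steps 1 and 2 give
$\G=1+\delta v_0S\,\mathcal N/\mathcal D+O(v_p^2)$, where
\begin{align*}
\mathcal N&=g_1\left\{\left(1-\tfrac\tau2\right)\cos\vartheta+\tfrac\tau2\cos\lambda\right\}
+\tfrac12g_2\left\{\beta^2\cos(\lambda+4\vartheta)-(1-\tau)\cos(\lambda+2\vartheta)
-\tau\cos3\vartheta\right\},\\
\mathcal D&=5-s+s\beta^4\cos(\lambda+3\vartheta).
\end{align*}
Let $\mathcal N_*,\mathcal D_*$ be the values at $\vartheta=\lambda=0$, so that
$g=\mathcal N_*/\mathcal D_*$. We have $g_1\ge13e/4$ and
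$g_2\le es(1-s)/4\le e/16$, and thus $g_2\le g_1/52$.

If $\tau\le2/3$, then $S^2=2\tau/(1+\tau)\le4/5$. Using
$|\mathcal N|\le g_1+g_2$, $\mathcal N_*\ge g_1-g_2/2$ and $\kappa\le1/40$, we
find
\[
\frac{S\mathcal N}{\mathcal D}\le\sqrt{\frac45}\cdot\frac{106}{103}\cdot\frac{41}{39}\,g<0.97\,g.
\]
If $\tau\ge2/3$, let $d=\frac12(1-\cos\vartheta)+\frac13(1-\cos\lambda)$. For a
positive integer $j$ we have
$|\sin\frac{\lambda+j\vartheta}2|\le|\sin\frac\lambda2|+j|\sin\frac\vartheta2|$.
By Cauchy--Schwarz, $1-\cos(\lambda+j\vartheta)\le(3+2j^2)d$. Also
$1-\cos3\vartheta\le18d$. Since $\mathcal N_*\le g_1$, it follows that
\[
\mathcal N\le\mathcal N_*-(g_1-9g_2)d\le\mathcal N_*\left(1-\tfrac{43}{52}d\right),
\qquad \mathcal D\ge\mathcal D_*\left(1-\tfrac{21}{40}d\right).
\]
As $43/52>21/40$, we conclude that $S\mathcal N/\mathcal D\le g$, with equality
exactly when $S=1$ and $d=0$. This means $\theta=\phi=\pi/2$ and $\cos\gamma=0$.
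Continuity on the compact set of angles $(\theta,\vartheta,\gamma)$ gives the
stated condition for approaching $g$. For instance, $F_+=0$ and $\phi=\pi/2$ yield
the coefficient $g\sin\theta$.

Monotonicity in $q$ is clear. At fixed $x$,
$v_0g\propto(e/s)(\mathcal N_*/e)/\mathcal D_*$, where
\[
\frac{\mathcal N_*}{e}=\frac{15}4-\frac{s^2}{1+s}-\frac{s^3(1-s)}{(1+s)^3}\ge3,
\qquad \mathcal D_*\ge4.
\]
Under $-d/ds$, the derivative of $\mathcal N_*/e$ is at least $-1/8$, that of
$\mathcal D_*$ is at most 2, and that of $\ln(e/s)$ is $1/(se^2)>1$. Since
$1>\frac1{24}+\frac12$, the product increases with $e$.

\emph{Step 4: part (b).} We have $[(w-s^2)^2]=\av{(1-\hat r)^2}=1-s$. The first
line of Eq.~\eqref{Hexp} therefore gives
\[
\G^2=1+\frac{2(1-s)\tau^2\cos^2\gamma-4s\beta^2\tau\cos\gamma\cos\chi}
{5-s-s\beta^4\cos2\chi}+O(v_p).
\]
The choice $\tau=1$, $\cos\gamma\cos\chi=-1$ maximizes the numerator and
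minimizes the denominator at once. It corresponds to the stated orientation.
Substituting $\beta^2=(1-s)/(1+s)$ yields Eq.~\eqref{G0}.
\end{proof}

The term $\delta v_0g$ comes from the same interference of multipoles that causes
gravitational recoil~\cite{Fitchett}. We have $g\simeq13e/16$ for small $e$, and
$g\to3/4$ as $e\to1$. The gain is thus linear in the velocity for an eccentric
binary of unequal masses, whereas it is quadratic for a circular one. It is
largest for a nearly edge-on observer who lies along the periastron velocity of
the lighter body and measures the cross polarization. The largest \emph{relative}
gain therefore occurs next to a null of the dominant mode, although the absolute
gain vanishes there.

Equation~\eqref{G0} does not depend on $q$ or on the velocity. At $s=1/5$, that
is $e\simeq0.98$, it gives $\G=\sqrt{77/53}\simeq1.205$. The $(2,0)$ mode can
therefore add 20\% to the SNR even for equal masses.

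\section{Impact of high multipoles on the range of detectability}
\label{sec:range}

At a fixed SNR threshold, the detection range $D_{\rm obs}$ is proportional to
$\rho[H]$. For $\xi<1$ and white noise, summing Eq.~\eqref{explicit} bounds the
error made by keeping only $\ell\le\ell_0$:
\begin{equation}
\frac{\big|D_{\rm obs}-D_{\rm obs}^{(\ell\le\ell_0)}\big|}{D_{\rm obs}^{(\ell=|m|=2)}}
\le\frac{5(\ell_0+2)\,\xi^{\ell_0-1}}{(1-\xi)^2}.
\label{trunc}
\end{equation}
This holds for every orientation, mass-ratio and eccentricity.

We now determine the exact decay rate, for general noise. The squared SNR per
period is proportional to $\sum_k|F_k|^2/S_n(|k|\omega/2\pi)$, where $F_k$ are the
Fourier coefficients of the signal in time. We call $S_n$ \emph{polynomially
bounded} if $1/S_n$ is bounded on bounded intervals and $f^{-N}\le S_n(f)\le f^N$
for some $N$ and all large $f$.

\begin{theorem}\label{th:rate}
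For the modes \eqref{mass}--\eqref{curr}, any $q\ge1$, any $0\le e<1$, and any
polynomially bounded $S_n$ with $\rho[h_{22}]>0$,
\begin{equation}
\lim_{\ell\to\infty}\epsilon_\ell^{1/\ell}=\tfrac12X_1v_0\Lambda(e),\qquad
\Lambda(e)=s\min_{\eta>0,\ e\cosh\eta<1}\frac{\cosh\eta-e+s\sinh\eta}{\eta-e\sinh\eta}.
\label{rate}
\end{equation}
The ratio $\Lambda/(1+e)$ is non-increasing. It equals $\exp(1)$ at $e=0$ and
tends to $1/(2-2^{2/3})$ as $e\to1$. The limit in Eq.~\eqref{rate} therefore lies
between $1.21X_1v_p$ and $1.36X_1v_p$.
\end{theorem}

\begin{proof}
\emph{Step 1: growth of $t_n$.} Continue the orbit from periastron to the
imaginary time $t=-iy$, with eccentric anomaly $u=-i\eta$. Then $z=Z(y)$, where
\[
y=s^{-3}(\eta-e\sinh\eta),\qquad Z=s^{-2}(\cosh\eta-e+s\sinh\eta),
\]
and $t_n$ is the coefficient of $y^n$ in $Z(y)^n$. Iterating
$(1-e)\eta=s^3y+e(\sinh\eta-\eta)$ shows that $\eta(y)$, and hence $Z(y)$, has
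non-negative Taylor coefficients. By Pringsheim's theorem, the series converges up
to the point where $e\cosh\eta=1$. There $Z'\to\infty$, so $Z/y$ has its minimum
$\Lambda$ inside the radius of convergence. This also holds for $e=0$, when
$Z=\exp(y)$.

For a series with non-negative coefficients, $Z(0)Z'(0)>0$ and such an interior
minimum, the coefficient of $y^n$ in $Z^n$ is asymptotic to a positive constant
times $n^{-1/2}(\min Z/y)^n$ (Theorem VIII.8 of Ref.~\cite{FS}). Thus
$t_n^{1/n}\to\Lambda$.

\emph{Step 2: upper bound.} Below, ``up to powers'' means up to constants and
fixed powers of $n$ or $\ell$. The noise assumption gives
$\rho[F]\le C(\|F\|+\|D^NF\|)$, taking $N$ to be an integer. By Eq.~\eqref{major}
and Bernstein's inequality, any fixed number of further time derivatives of
$D^n(z^j\bar z^{\,n-j})/n!$ is bounded by $t_n$ up to powers. Moreover
$\ell!/(2\ell+1)!!$ equals $2^{-\ell}$ up to powers.
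Equations~\eqref{mass}--\eqref{curr} then give
$\limsup\epsilon_\ell^{1/\ell}\le X_1v_0\Lambda/2$.

\emph{Step 3: lower bound.} The polynomial $T_n$ has at most $2n+1$ coefficients,
and they sum to $t_n\ge1$. Hence $\|T_n\|^2\ge t_n^2/(8n+4)$. Since
$\|DT_n\|\le4nt_n$, the harmonics $|k|>n^2$ carry a vanishing fraction of
$\|T_n\|^2$ as $n\to\infty$. So do the harmonics $|k|\le k_0$, for any fixed
$k_0$, because their amplitudes in $D^nz^n/n!$ are at most $C^n/n!$. For large
$k_0$, the weight $1/S_n$ on the remaining harmonics is bounded below by a power
of $n$. Thus $\rho[T_n]\ge t_n$ up to powers. The same is true of $\rho[DT_n]$,
since $T_n$ has zero time average.

Use the $(\ell,\ell)$ mode for even $\ell$ and the $(\ell,\ell-1)$ mode for odd
$\ell$. We have $\mu_n\ge X_1^{n-1}$ for even $n$, and $|Y_{nn}|^2\ge1/(4\pi)$.
This gives the matching lower limit.

\emph{Step 4: range of $\Lambda$.} By Theorem~\ref{th:pos},
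$t_n/\sigma^n=\T_n(1,1,1/\sigma,1)$ is non-increasing in $e$. Hence so is
$\Lambda/\sigma$. At $e=0$, $\Lambda=\min\exp(\eta)/\eta=\exp(1)$. As $e\to1$, the
substitution $\eta=s\hat\eta$ gives
\[
\Lambda\to\min_{0<\hat\eta<1}\frac{(1+\hat\eta)^2}{\hat\eta-\hat\eta^3/3}.
\]
The minimum is at $(1+\hat\eta)^3=4$ and equals $2/(2-2^{2/3})$.
\end{proof}

The multipole series therefore converges in mean square if $X_1v_0\Lambda<2$ and
diverges if $X_1v_0\Lambda>2$. For $e=0$ this recovers the thresholds of
Ref.~\cite{Simone}, namely $v=2/\exp(1)$ for a test mass and $v=4/\exp(1)$ for
equal masses. Theorem~\ref{th:rate} also shows that the true decay rate is never
more than 11\% below the rate $\xi$ in Eq.~\eqref{trunc}.

\section{Conclusions}
\label{sec:end}

We have bounded the SNR in the higher-order multipoles of eccentric BBHs for every
$\ell$, mass-ratio and eccentricity. At leading post-Newtonian order, the
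periastron speed controls the multipole hierarchy. It bounds the relative strength
of every $(\ell,\ell)$ and $(\ell,\ell-1)$ mode, and at given mass-ratio it fixes
the decay rate in $\ell$ to within 11\%. We have also found the orientations that
maximize the SNR gain at leading order in the velocity. For any non-precessing
merger with $\kappa<1$, we have shown that higher-order modes share the nulls of
the dominant mode.

Only Theorem~\ref{th:orient} applies in the strong field. The other results
neglect post-Newtonian corrections to each multipole, which need not be small
uniformly in $\ell$, and they do not predict the size of the gain at merger.
Theorem~\ref{th:opt} refers to one radial period, since periastron advance rotates
the optimal direction over longer times. We have not considered the performance of
search algorithms, including the neural networks of Ref.~\cite{Rebei}.

Two extensions appear worthwhile. One is to test Eq.~\eqref{main} against NR
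catalogs. The other is to determine whether the positivity in Eq.~\eqref{ode}
survives relativistic corrections to the orbit, which would carry these bounds
closer to merger.

\end{document}
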